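\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ang}{A_{n/\gamma}}
\newcommand{\Bng}{B_{n/\gamma}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Orlicz spaces for the fractional maximal operator]
{Optimal Orlicz spaces for the fractional maximal operator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Musil's theorems on the boundedness
of the fractional maximal operator between Orlicz spaces and on its optimal
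Orlicz target and domain. Boundedness follows from H\"older's inequality and
the Hardy--Littlewood weak type estimate. Non-existence of an optimal target
follows from one explicit series. The Young functions are arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\in\N$ and $0<\gamma<n$, and put
\[
  \theta=\frac{\gamma}{n},\qquad q=\frac{n}{n-\gamma},
  \qquad\text{so that}\quad \theta+\frac1q=1 .
\]
The fractional maximal function of a measurable $f$ on $\Rn$ is
\[
  M_\gamma f(x)=\sup_{Q\ni x}|Q|^{\theta-1}\int_Q|f(y)|\dd y,
\]
where $Q$ runs through the axis-parallel cubes. We are concerned with the
boundedness
\begin{equation}\label{eq:MAB}
  M_\gamma\colon L^A(\Rn)\to L^B(\Rn)
\end{equation}
between Orlicz spaces. Musil \cite{Mus19} proved a reduction principle, which
turns \eqref{eq:MAB} into explicit inequalities between $A$ and $B$. He then
determined when there is a smallest target $L^B$ for a given $A$, and a largest
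domain $L^A$ for a given $B$. Our purpose is to prove these three theorems, in
full generality, by a simpler method.

The proof of the reduction principle in \cite{Mus19} combines a sharp
rearrangement estimate \cite{CKOP}, a theorem on supremum operators \cite{KP},
duality, and two characterisations of Hardy inequalities in Orlicz spaces
\cite{Cia96,CM}. The non-existence of a smallest target is then proved in four
cases. Two of them rest on \cite{CP} and \cite{Mus16}, and the other two on an
inductive construction near zero.

A characterisation of \eqref{eq:MAB} was found earlier by Cianchi
\cite{Cia99}; see also \cite{HSV} for bounded domains. Guliyev, Deringoz and
Hasanov \cite{GDH} gave a short argument based on Hedberg's trick, but their
strong type result requires $A$ to satisfy the $\nabla_2$ condition, which
excludes the spaces close to $L^1$. On the side of optimality, the closest later
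work is the principal alternative of Musil, Pick and Tak\'a\v{c} \cite{MPT}. It
decides whether a rearrangement-invariant space lies in a smallest Orlicz space.
Its proof goes through a description of Lorentz and Marcinkiewicz spaces as
unions and intersections of Orlicz spaces, and to apply it to $M_\gamma$ one
must also analyse the rearrangement-invariant target.

We use none of these results. The argument has two steps, both concerning
\begin{equation}\label{eq:F}
  F_B(t)=t^q\int_0^t\frac{B(s)}{s^{q+1}}\dd s
        =\int_1^\infty B(t/y)\,y^{q-1}\dd y .
\end{equation}
First, we write $|f|=g\,A(|f|)^{\theta}$. H\"older's inequality bounds
$M_\gamma f$ by means of the Hardy--Littlewood maximal function of $g^q$, and
the weak type estimate then produces exactly $\int F_B(g)$. Second, $F_B$
depends linearly on $B$. A target which is not the expected optimal one can
therefore be improved by adding to $B$ a series of functions $c\,(t-r)_+$, each
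of which is checked separately. This treats zero and infinity at once.

The factorisation is borrowed from Gorosito, Pradolini and Salinas \cite{GPS},
who used it in variable exponent spaces; see also \cite{BDP}. The truncation
that follows it is Wiener's classical one, and its use in Orlicz spaces is
familiar from the Hardy--Littlewood operator \cite{Kit}. Enlarging a Young
function by linear pieces is an idea of \cite{CP,Mus16,Mus19}. Here the pieces
are summed with weights $2^{-k}$, which removes the need to control their
positions. Lemma~\ref{lem:index} is known \cite[Proposition~4.1]{CM}, and we
include its short proof. From outside we need only the three textbook facts
\eqref{eq:limit}, \eqref{eq:incl} and \eqref{eq:weak}.

Section~\ref{sec:back} fixes the notation, Section~\ref{sec:main} states the
theorems, and Section~\ref{sec:proofs} proves them.

\section{Background}\label{sec:back}

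A Young function is a convex, left-continuous $A\colon[0,\infty)\to[0,\infty]$
with $A(0)=0$ which is neither identically $0$ nor identically $\infty$ on
$(0,\infty)$. We set $A(\infty)=\infty$ and $0\cdot\infty=0$. The quotient
$A(t)/t$ is nondecreasing, and any $U\ge0$ with this property satisfies
\begin{equation}\label{eq:int}
  \int_0^t\frac{U(s)}{s}\dd s\le U(t)\le\int_0^{2t}\frac{U(s)}{s}\dd s .
\end{equation}

For nondecreasing $U,V\colon(0,\infty)\to[0,\infty]$ we write $U\prec V$ if
there is $K>0$ such that $U(t)\le V(Kt)$ for all $t>0$. If $V$ is a Young
function, then $cV\prec V$ for every $c>0$. The notation $U\simeq V$ means that
$U/C\le V\le CU$ for a constant $C$. The right-continuous inverse is
$U^{-1}(s)=\sup\{t>0:U(t)\le s\}$, with $\sup\emptyset=0$. If $U$ and $V$ are
left-continuous, then $U(t)\le s$ is the same as $t\le U^{-1}(s)$, and therefore
\begin{equation}\label{eq:inv}
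  U(t)\le V(Kt)\ \text{ for all $t>0$}
  \quad\Longleftrightarrow\quad
  V^{-1}(s)\le K\,U^{-1}(s)\ \text{ for all $s>0$}.
\end{equation}

A nondecreasing $P\colon(0,\infty)\to(0,\infty)$ is quasiconcave if
$P(ks)\le kP(s)$ for $k\ge1$ and $s>0$. The inverse of a Young function is
quasiconcave. Conversely, if $P$ is quasiconcave, then
\begin{equation}\label{eq:Y}
  Y(t)=\int_0^t\frac{P^{-1}(s)}{s}\dd s
  \quad\text{is a Young function and}\quad P\le Y^{-1}\le 2P .
\end{equation}
Indeed, $P^{-1}(t)/t$ is nondecreasing, so $Y$ is convex and left-continuous.
By \eqref{eq:int}, $t<P(s)$ gives $Y(t)\le P^{-1}(t)\le s$, while $t>P(s)$ gives
$Y(2t)\ge P^{-1}(t)\ge st/P(s)>s$.

\subsection{Boyd indices}
For a Young function $A$ let $h_A(t)=\sup_{s>0}A^{-1}(st)/A^{-1}(s)$. The Boyd
indices $i_A,I_A\in[1,\infty]$ are given by
\[
  \frac1{i_A}=\inf_{t>1}\frac{\log h_A(t)}{\log t},\qquad
  \frac1{I_A}=\sup_{0<t<1}\frac{\log h_A(t)}{\log t}.
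\]
Since $h_A$ is monotone and submultiplicative, one has (see \cite{Boy})
\begin{equation}\label{eq:limit}
  \frac1{i_A}=\lim_{t\to\infty}\frac{\log h_A(t)}{\log t}.
\end{equation}

\subsection{Orlicz spaces}
The space $L^A=L^A(\Rn)$ consists of the measurable functions for which
\[
  \|f\|_{L^A}=\inf\Bigl\{\lambda>0:\int_{\Rn}A(|f|/\lambda)\dd x\le1\Bigr\}
\]
is finite. By monotone convergence, $\|f\|_{L^A}\le1$ exactly when
$\int A(|f|)\le1$. Further,
\begin{equation}\label{eq:incl}
  L^A\subset L^B\quad\Longleftrightarrow\quad B\prec A .
\end{equation}
For necessity, recall that an inclusion between Banach function spaces is
continuous \cite[Chapter~1]{BS}, test it on characteristic functions, and use
\eqref{eq:inv}.

Finally, the Hardy--Littlewood operator
$M\varphi(x)=\sup_{Q\ni x}|Q|^{-1}\int_Q|\varphi|$ obeys the weak type estimate
given by Vitali's covering lemma,
\begin{equation}\label{eq:weak}
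  |\{M\varphi>\lambda\}|\le\frac{3^n}{\lambda}\int_{\Rn}|\varphi|\dd x,
  \qquad\lambda>0 .
\end{equation}

\section{Main results}\label{sec:main}

We first recall the two Young functions of \cite{Mus19}. Given a Young function
$A$, let
\[
  G(s)=\sup_{0<r\le s}A^{-1}(r)\,r^{-\theta},\qquad s>0 .
\]
This function is finite if and only if $A^{-1}(r)\le Cr^\theta$ near zero for
some $C$, that is, if and only if
\begin{equation}\label{eq:Acond}
  \inf_{0<t<1}A(t)\,t^{-n/\gamma}>0 .
\end{equation}
In that case we define
\[
  \Ang(t)=\int_0^t\frac{G^{-1}(s)}{s}\dd s .
\]

\begin{remark}\label{rem:A}
Quasiconcavity of $A^{-1}$ gives $G(ks)\le k^{1/q}G(s)$ for $k\ge1$. Hence
\eqref{eq:Y} applies, $\Ang$ is a Young function, and
\begin{equation}\label{eq:AG}
  G\le\Ang^{-1}\le2G .
\end{equation}
The same inequality gives $G^{-1}(kt)\ge k^qG^{-1}(t)$ for $k\ge1$, so
$\Ang(t)/t^q$ is nondecreasing.
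\end{remark}

Given a Young function $B$, define $F_B\colon[0,\infty)\to[0,\infty]$ by
\eqref{eq:F}. It is nondecreasing and left-continuous. By \eqref{eq:int} and by
the second formula in \eqref{eq:F}, respectively,
\begin{equation}\label{eq:Fprop}
  B(t)\le F_B(2t),\qquad\text{and}\qquad
  B_1\prec B_2\ \Longrightarrow\ F_{B_1}\prec F_{B_2}.
\end{equation}
In particular, $F_B^{-1}$ is finite. It is positive on $(0,\infty)$ if
\begin{equation}\label{eq:Bcond}
  \int_0\frac{B(s)}{s^{q+1}}\dd s<\infty,
\end{equation}
and it vanishes identically otherwise. Under \eqref{eq:Bcond} we define
\[
  E(s)=s^\theta F_B^{-1}(s),\qquad
  \Bng(t)=\int_0^t\frac{E^{-1}(s)}{s}\dd s .
\]

\begin{remark}
As $F_B(t)/t^q$ is nondecreasing, $F_B^{-1}(ks)\le k^{1/q}F_B^{-1}(s)$ for
$k\ge1$. Thus $E$ is quasiconcave. By \eqref{eq:Y}, $\Bng$ is a Young function
and
\begin{equation}\label{eq:BE}
  E\le\Bng^{-1}\le2E .
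\end{equation}
\end{remark}

The next three statements are Theorems 3.3, 3.4 and 3.7 of \cite{Mus19}, in the
numbering of the arXiv version. To the first we add explicit constants and
condition (v), through which the proof passes.

\begin{theorem}[Reduction principle]\label{thm:red}
For Young functions $A$ and $B$, the following conditions are equivalent. In
each of them, $C_j$ stands for some positive constant.
\begin{enumerate}
\item $\|M_\gamma f\|_{L^B}\le C_1\|f\|_{L^A}$ for all $f\in L^A$.
\item For all $f\in L^A$,
\[
  \int_{\Rn}B\biggl(\frac{M_\gamma f(x)}
     {C_2\bigl(\int_{\Rn}A(|f|)\dd y\bigr)^{\theta}}\biggr)\dd x
  \le\int_{\Rn}A(|f|)\dd x .
\]
\item Condition \eqref{eq:Acond} holds and $F_B(t)\le\Ang(C_3t)$ for all $t>0$.
\item Condition \eqref{eq:Bcond} holds and $\Bng(t)\le A(C_4t)$ for all $t>0$.
\item $A^{-1}(s)\le C_5\,s^\theta F_B^{-1}(s)$ for all $s>0$.
\end{enumerate}
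The best constants satisfy
\[
  C_5\le C_1\le C_2\le4\cdot3^nC_5,\qquad
  C_5\le C_3\le2C_5,\qquad C_4\le C_5\le2C_4 .
\]
\end{theorem}

In (ii) we read $0/0=0$ and $c/0=\infty$ for $c>0$, and nothing is asserted when
the right-hand side is infinite.

\begin{theorem}[Optimal Orlicz target]\label{thm:target}
Let $A$ be a Young function. If \eqref{eq:Acond} fails, then \eqref{eq:MAB}
holds for no Young function $B$. Suppose that \eqref{eq:Acond} holds.
\begin{enumerate}
\item If $i_{\Ang}>q$, then $L^{\Ang}$ is the smallest Orlicz space $L^B$
satisfying \eqref{eq:MAB}.
\item If $i_{\Ang}\le q$, then every Orlicz target in \eqref{eq:MAB} can be
replaced by a strictly smaller Orlicz space.
\item If $I_A<n/\gamma$, then $\Ang^{-1}(s)\simeq A^{-1}(s)\,s^{-\theta}$, and
$i_{\Ang}>q$ if and only if $i_A>1$.
\end{enumerate}
\end{theorem}

\begin{example}
Infinite values of $\Ang$ can occur in case (ii), so the proof has to allow for
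them. For $A(t)=\max\{t,t^{n/\gamma}\}$ one finds $G(s)=\min\{s^{1/q},1\}$. Hence
$\Ang(t)=t^q/q$ for $t\le1$ and $\Ang(t)=\infty$ for $t>1$. Thus $i_{\Ang}=q$,
and $L^A=L^1\cap L^{n/\gamma}$ has no smallest Orlicz target.
\end{example}

\begin{theorem}[Optimal Orlicz domain]\label{thm:domain}
Let $B$ be a Young function. If \eqref{eq:Bcond} holds, then $L^{\Bng}$ is the
largest Orlicz space $L^A$ satisfying \eqref{eq:MAB}. If it fails, then
\eqref{eq:MAB} holds for no Young function $A$. Moreover, $i_B>q$ implies
\eqref{eq:Bcond} and $\Bng^{-1}(s)\simeq s^\theta B^{-1}(s)$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

The following estimate is the only upper bound for $M_\gamma$ that we need.

\begin{proposition}\label{prop:main}
Let $B$ be a Young function and let $g,h\colon\Rn\to[0,\infty)$ be measurable,
with $N=\int h\in(0,\infty)$. Then
\[
  \int_{\Rn}B\biggl(\frac{M_\gamma(gh^\theta)}{4N^\theta}\biggr)\dd x
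  \le3^n\int_{\Rn}F_B(g)\dd x .
\]
\end{proposition}

\begin{proof}
Put $u=(M(g^q))^{1/q}$. By H\"older's inequality with exponents $q$ and
$1/\theta$,
\[
  |Q|^{\theta-1}\int_Qgh^\theta\le N^\theta\Bigl(\frac1{|Q|}\int_Qg^q\Bigr)^{1/q}
\]
for every cube $Q$, so $M_\gamma(gh^\theta)\le N^\theta u$. For $\lambda>0$ we
have $u^q\le\lambda^q+M(g^q\chi_{\{g>\lambda\}})$. Since $2^q-1\ge1$, estimate
\eqref{eq:weak} gives
\[
  |\{u>2\lambda\}|\le\frac{3^n}{\lambda^q}\int_{\{g>\lambda\}}g^q\dd x .
\]
By \eqref{eq:int} and two applications of Tonelli's theorem,
\begin{align*}
  \int_{\Rn}B(u/4)\dd x
  &\le\int_0^\infty\frac{B(\lambda)}{\lambda}\,|\{u>2\lambda\}|\dd\lambda\\
  &\le3^n\int_{\Rn}g(x)^q\int_0^{g(x)}\frac{B(\lambda)}{\lambda^{q+1}}\dd\lambda\dd x
   =3^n\int_{\Rn}F_B(g)\dd x .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
(v)$\Rightarrow$(ii). Condition (v) forces $A^{-1}(s)\to0$ as $s\to0$, so
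$A(t)>0$ for $t>0$. Let $h=A(|f|)$ and $N=\int h$. If $N=0$, then $f=0$ a.e. We
may therefore assume that $0<N<\infty$ and, after changing $f$ on a null set,
that $h$ is finite. Put $g=|f|/(C_5h^\theta)$ where $f\ne0$, and $g=0$ elsewhere.
Where $f\neq0$, we have
\[
  |f|\le A^{-1}(h)\le C_5h^\theta F_B^{-1}(h).
\]
Hence $F_B(g)\le h$ everywhere. As $|f|=C_5gh^\theta$,
Proposition~\ref{prop:main} yields
\[
  \int_{\Rn}B\biggl(\frac{M_\gamma f}{4C_5N^\theta}\biggr)\dd x\le3^nN .
\]
By convexity, (ii) holds with $C_2=4\cdot3^nC_5$.

(ii)$\Rightarrow$(i). If $\|f\|_{L^A}\le1$, then $\int A(|f|)\le1$, and (ii) gives
$\int B(M_\gamma f/C_2)\le1$. So we may take $C_1=C_2$.

(i)$\Rightarrow$(v). Fix $s>0$ and a cube $Q$ of measure $1/s$. Let
\[
  f=A^{-1}(s)\chi_Q,\qquad t=\frac{A^{-1}(s)}{C_1s^\theta},
\]
so that $\|f\|_{L^A}\le1$. For $0<\lambda<t$, let $Q_\lambda\supset Q$ be the
concentric cube of measure $(t/\lambda)^q/s$. On $Q_\lambda$,
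\[
  M_\gamma f\ge|Q_\lambda|^{-1/q}\,\frac{A^{-1}(s)}{s}=C_1\lambda .
\]
Therefore (i), \eqref{eq:int} and Tonelli's theorem give
\[
  1\ge\int_{\Rn}B\Bigl(\frac{M_\gamma f}{C_1}\Bigr)\dd x
   \ge\int_0^t\frac{B(\lambda)}{\lambda}\,|Q_\lambda|\dd\lambda=\frac{F_B(t)}{s}.
\]
Thus $t\le F_B^{-1}(s)$, which is (v) with $C_5=C_1$.

(v)$\Leftrightarrow$(iii). Since $F_B^{-1}$ is nondecreasing, (v) says that
$G\le C_5F_B^{-1}$. This makes $G$ finite, so \eqref{eq:Acond} holds. By
\eqref{eq:inv}, the inequality in (iii) says that $\Ang^{-1}\le C_3F_B^{-1}$. Now
use \eqref{eq:AG}.

(v)$\Leftrightarrow$(iv). Condition (v) makes $F_B^{-1}$ positive, so
\eqref{eq:Bcond} holds, and it says that $A^{-1}\le C_5E$. By \eqref{eq:inv}, the
inequality in (iv) says that $A^{-1}\le C_4\Bng^{-1}$. Now use \eqref{eq:BE}.
\end{proof}

\begin{lemma}\label{lem:index}
Let $B$ be a Young function. If $i_B>q$, then $F_B\prec B$. The converse holds
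provided that $B(t)/t^q$ is nondecreasing.
\end{lemma}

\begin{proof}
The inequality $i_B>q$ means that $h_B(k)<k^{1/q}$ for some $k>1$. By
\eqref{eq:inv}, applied to $B$ and $B/k$, this happens exactly when there are
$\sigma>1$ and $k>\sigma^q$ such that
\begin{equation}\label{eq:growth}
  B(\sigma t)\ge kB(t),\qquad t>0 .
\end{equation}
Assume \eqref{eq:growth}. Splitting the second integral in \eqref{eq:F} at the
points $\sigma^j$, we get
\[
  F_B(t)\le B(t)\sum_{j=0}^\infty k^{-j}\sigma^{(j+1)q}.
\]
The series converges, so $F_B\prec B$.

Conversely, let $F_B(t)\le B(Ct)$ for all $t>0$, with $C\ge1$, and let $B(t)/t^q$
be nondecreasing. For $L>1$,
\[
  B(CLt)\ge F_B(Lt)\ge(Lt)^q\int_t^{Lt}\frac{B(s)}{s^q}\,\frac{\mathrm{d}s}{s}
  \ge(L^q\log L)\,B(t).
\]
If $\log L>C^q$, this is \eqref{eq:growth} with $\sigma=CL$ and $k=L^q\log L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
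By Theorem~\ref{thm:red}(iv) and \eqref{eq:incl}, the boundedness \eqref{eq:MAB}
is equivalent to \eqref{eq:Bcond} together with $L^A\subset L^{\Bng}$. This proves
the first two assertions. If $i_B>q$, then $B\prec F_B\prec B$ by
\eqref{eq:Fprop} and Lemma~\ref{lem:index}. Hence $F_B^{-1}\simeq B^{-1}$ by
\eqref{eq:inv}. In particular $F_B^{-1}$ is positive, so \eqref{eq:Bcond} holds,
and \eqref{eq:BE} gives the formula for $\Bng^{-1}$.
\end{proof}

The next lemma covers all four cases of the construction in \cite{Mus19}.

\begin{lemma}\label{lem:series}
Let $B$ and $D$ be Young functions, with $D(t)/t^q$ nondecreasing. If
$F_B\prec D$ and $D\not\prec B$, then there is a Young function $B_1\ge B$ such
that $F_{B_1}\prec D$ and $B_1\not\prec B$.
\end{lemma}

\begin{proof}
For $r>0$ let $H_r(t)=D(r)\,(t/r-1)_+$. This function is convex and
left-continuous, even if $D(r)=\infty$. For $t\le r$ we have $F_{H_r}(t)=0$, and
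for $t>r$,
\[
  F_{H_r}(t)\le t^q\,\frac{D(r)}{r}\int_r^\infty\frac{\mathrm{d}s}{s^q}
  =\frac{t^q}{q-1}\,\frac{D(r)}{r^q}\le\frac{D(t)}{q-1}.
\]
As $D\not\prec B$, for each $k\in\N$ there is $r_k>0$ with $D(r_k)>B(4^kr_k)$.
Define
\[
  B_1=B+\sum_{k=1}^\infty2^{-k}H_{r_k}.
\]
Then $B_1$ is convex and left-continuous, $B_1(0)=0$ and $B_1\ge B$. Integrating
term by term, we obtain
\[
  F_{B_1}\le F_B+\frac{D}{q-1}\prec D .
\]
In particular, $B_1(t)\le F_{B_1}(2t)$ is finite for small $t$, so $B_1$ is a
Young function. Finally,
\[
  B_1(2r_k)\ge2^{-k}D(r_k)>2^{-k}B(4^kr_k)\ge B(2^kr_k)
\]
for every $k$, which rules out $B_1\prec B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:target}]
The necessity of \eqref{eq:Acond} is contained in Theorem~\ref{thm:red}(iii).
Assume \eqref{eq:Acond} and write $D=\Ang$. By the same theorem, $L^B$ is a target
in \eqref{eq:MAB} if and only if $F_B\prec D$. By Remark~\ref{rem:A}, $D(t)/t^q$
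is nondecreasing, so Lemma~\ref{lem:index} shows that $i_D>q$ if and only if
$F_D\prec D$.

(i) Here $F_D\prec D$, so $L^D$ is a target. Any target $L^B$ satisfies
$B\prec F_B\prec D$ by \eqref{eq:Fprop}, and thus contains $L^D$.

(ii) Let $L^B$ be a target. Then $D\not\prec B$, since otherwise
\eqref{eq:Fprop} would give $F_D\prec F_B\prec D$ and hence $i_D>q$. Take $B_1$
from Lemma~\ref{lem:series}. Then $L^{B_1}$ is a target, and
$L^{B_1}\subsetneq L^B$ by \eqref{eq:incl}.

(iii) Put $\psi(s)=A^{-1}(s)s^{-\theta}$. As $I_A<1/\theta$, there is
$\tau\in(0,1)$ with $h_A(\tau)<\tau^\theta$. Thus $\psi(\tau s)\le\psi(s)$ for all
$s>0$, and
\[
  \psi(s)\le G(s)=\sup_{\tau s<r\le s}\psi(r)\le\tau^{-\theta}\psi(s).
\]
By \eqref{eq:AG}, $D^{-1}\simeq\psi$. Consequently $h_D(t)\simeq t^{-\theta}h_A(t)$,
and \eqref{eq:limit} gives $1/i_D=1/i_A-\theta$. Since $1/q=1-\theta$, we have
$i_D>q$ if and only if $i_A>1$.
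\end{proof}

\end{document}
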